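\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\xb}{\xi_\rb}
\newcommand{\xo}{\xi_\circ}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hG}{\widehat G}
\newcommand{\htau}{\widehat\tau}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
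\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{Exact passage-time asymptotics for reflected random walks\\ on the quadrant under minimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact tail asymptotics of passage times for partially-homogeneous reflected random walks on the quadrant with zero interior drift. Interior jumps need only a finite variance and boundary jumps a finite mean. The state space may be continuous and jumps towards the axes may be unbounded, subject in the critical case to a further condition that cannot be omitted. The tail is given by an explicit scale function, built from truncated moments, unless an integral over big jumps diverges, in which case the big jumps determine it. For every lattice walk considered by da~Costa, Menshikov and Wade (\emph{Electron.\ J.\ Probab.}\ \textbf{30}, 2025) with positive exponent, we obtain necessary and sufficient conditions for the Brownian power law and for the existence of each moment of the passage time. When that power law fails, long excursions are caused by at most two big jumps, and two may be needed.
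\end{abstract}

\noindent\emph{Key words:} Reflecting random walk; partial homogeneity; passage times; heavy tails; scale function; Lindley process.

\smallskip
\noindent\emph{AMS Subject Classification:} 60J05 (Primary) 60J10, 60G50 (Secondary).

\tableofcontents

\section{Introduction}

\subsection{Overview}

Whether a zero-drift random walk in the quadrant returns to the corner depends on a balance between its interior covariance and the way it is pushed along the axes. Da~Costa, Menshikov \& Wade~\cite{cmw} identified this balance for \emph{partially homogeneous} walks on $\Z_+^2$, which have one jump law in the interior and finitely many others on half-lines next to the axes. It is expressed by a number $\chi$. Theorem~2.3 of~\cite{cmw} states that the walk is recurrent if $\chi>0$ and transient if $\chi<0$. For $\chi>0$, it shows that the passage time $\tau$ to a ball satisfies
\begin{equation}\label{eq:old}
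\P_z(\tau>n)=n^{-\chi/2+o(1)},
\end{equation}
provided that all jumps have a moment of order greater than $2\vee\chi$. With fewer moments (more than two in the interior, more than one at the boundary) it gives only an upper bound. The case $\chi=0$ and the extension to a continuous state space are left open there.

We determine $\P_z(\tau>n)$ up to a factor $1+o(1)$ for every walk of~\cite{cmw}, whatever the value of $\chi$ and however the tails of the jumps compare with it. We work in a larger class, which allows the state space $\R_+^2$ and unbounded jumps towards the axes, and which asks only for the moments needed to define $\chi$. Two effects appear that \eqref{eq:old} does not show.

First, at distance $s$ from the origin the walk responds to the exponent $\chi(s)$ computed from jumps of length at most $s$. Accordingly the power $s^\chi$ is replaced by the scale function
\begin{equation}\label{eq:H}
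H(s):=1+\int_1^s\frac{g(t)}{t}\ud t,\quad\text{where}\quad g(s):=\exp\int_1^s\frac{\chi(t)}{t}\ud t .
\end{equation}
Recurrence is equivalent to $H(\infty)=\infty$, and if the jumps are not too heavy-tailed then $\P_z(\tau>n)\sim V(z)/H(\sqrt n)$. Second, heavier tails change the way in which long excursions occur. We find the asymptotics in that case too, with no regularity assumption on the tails.

\subsection{An application to Lindley processes}

Let $\zeta,\zeta_1,\zeta_2,\dots$ be i.i.d.\ in $\R^2$, with mean zero and a finite, positive-definite covariance matrix whose correlation coefficient is $\rho$. The \emph{Lindley process} on $\R_+^2$ is given by $Z_{n+1}=(Z_n+\zeta_{n+1})^+$, with positive parts taken componentwise. Write $|\cdot|$ for the Euclidean norm and $B_r:=\{z:|z|\le r\}$. For $s$ large, let $\rho(s)$ be the correlation coefficient of the matrix $\E[\zeta\zeta^\top;|\zeta|\le s]$, and for other $s$ put $\rho(s):=\rho$.

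\begin{theorem}\label{thm:lindley}
Let $Z$ be the Lindley process. If $\rho=0$, suppose that the coordinates of $\zeta$ are bounded below or that $\E[|\zeta|^2\log(1+|\zeta|)]<\infty$. Define $H$ by \eqref{eq:H} with $\chi(s)=2-\pi/\arccos(-\rho(s))$. Let $\tau$ be the passage time to a sufficiently large ball $B_r$. Then, for all sufficiently large $|z|$, we have $\P_z(\tau<\infty)=1$ if and only if $H(\infty)=\infty$, and there is $V(z)\in(0,\infty)$ such that
\[
\P_z(\tau>n)\sim V(z)/H(\sqrt n),\quad\text{as }n\to\infty .
\]
\end{theorem}

No lattice or density assumption is made. One consequence is that a Lindley process with centred, uncorrelated, finite-variance increments can be transient (Example~\ref{ex:log}). With $2+\delta$ moments it is recurrent, by~\cite[Theorem~1.1(c)]{pw} or by Theorem~\ref{thm:lindley}.

\subsection{Remarks on earlier work}

For zero-drift walks with a single jump law on each axis, the recurrence classification is due to Fayolle, Malyshev \& Menshikov~\cite{fmm} and Asymont, Fayolle \& Menshikov~\cite{afm}; the latter includes recurrence at $\chi=0$. Moments and tail bounds for passage times were obtained in~\cite{aim,ai}. Before~\cite{cmw}, Menshikov \& Petritis~\cite{mp} treated partially homogeneous walks under a left-continuity assumption. The exponent $\chi$, and the harmonic functions that we use, come from the work of Varadhan \& Williams~\cite{vw} on reflected Brownian motion. The Poisson equation of \S\ref{sec:stab} is a relative of the Fredholm alternative in~\cite{mp}. It replaces the ratio limit theorem of~\cite{cmw} and supplies a rate of convergence. For diffusion limits that pass through the corner, which we do not need, see~\cite{ab}.

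Exact asymptotics are known for walks \emph{killed} on leaving a cone. We follow Denisov \& Wachtel~\cite{dw15} in using an almost harmonic function until the walk is far from the origin, and an invariance principle afterwards. They identified the role of the condition $\E[|\zeta|^2\log(1+|\zeta|)]<\infty$ in~\cite{dw24}, where they also give an example with a slowly varying correction; see~\cite{dz} for Markov chains. Survival by one big jump appears in~\cite{dw12,dw15}. For returns of the Lindley process to the origin, the asymptotics for cones can be combined with the duality of Peign\'e \& Woess~\cite{pw} and renewal theory, but this duality is special to the Lindley recursion. Scale functions like \eqref{eq:H}, built from truncated moments, are used for one-dimensional chains by Denisov, Korshunov \& Wachtel~\cite{dkw}.

\section{Model and main results}\label{sec:model}

\subsection{Partial homogeneity with unbounded jumps}

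Let $S$ be $\Z_+$ or $\R_+$, and let $Z$ be a Markov chain on $\X:=S^2$ whose increment from $z=(x,y)$ has law $p(z;\cdot)$. Fix $R\ge1$. The \emph{interior} is $\X_\circ:=\{x\wedge y\ge R\}$, the \emph{corner} is $\X_{\mathrm c}:=\{x\vee y<R\}$, and the \emph{boundary} $\X_\rb$ is the rest of $\X$.

We are given laws $p_\circ$, $p_1(t;\cdot)$ and $p_2(t;\cdot)$ on $\R^2$, measurable in $t\in S$. We require that $t+e_2^\top J\in S$ when $J$ has law $p_1(t;\cdot)$, and write $q_1(t,\cdot)$ for the law of this variable. The kernel $q_2$ is defined in the same way from $p_2$ and the first coordinate. We are also given random variables $\xo,\xb\ge R$, and put $\xi(t):=\xb$ for $t<R$ and $\xi(t):=\xo$ for $t\ge R$. The following hypotheses are in force throughout, for $k\in\{1,2\}$, $t\in S$ and $z=(x,y)\notin\X_{\mathrm c}$.

\begin{description}
\item[(M)] \emph{Moments.} $\E\xo^2<\infty$ and $\E\xb<\infty$. The length of a jump with law $p_\circ$, $p_k(t;\cdot)$ or $p(z;\cdot)$ is stochastically dominated by $\xo$, $\xi(t)$ or $\xi(x\wedge y)$, respectively.
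\item[(H)] \emph{Partial homogeneity.} In total variation distance, $\dtv(p_k(t;\cdot),p_\circ)\le\P(\xo\ge t)$, and
\[
\dtv(p(z;\cdot),p_1(y;\cdot))\le\P(\xi(y)\ge x),\qquad \dtv(p(z;\cdot),p_2(x;\cdot))\le\P(\xi(x)\ge y).
\]
\item[(I)] \emph{Irreducibility.} For every $L$ there are an integer $m$ and a non-zero measure $\varpi$ on $(L,\infty)$ such that $\sum_{j=1}^m q_k^j(t,\cdot)\ge\varpi$ for all $t\le L$.
\item[(D)] \emph{Zero drift.} The law $p_\circ$ has mean zero and positive-definite covariance matrix $\Sigma$.
\end{description}

Hypothesis (H) says that an axis is felt only with the probability of a jump long enough to reach it. We will sometimes use one of the following.

\begin{description}
\item[(B)] The coordinates of the increments of $Z$ are bounded below by a constant.
\item[(L)] $\E[\xo^2\log\xo]<\infty$ and $\E[\xb\log\xb]<\infty$.
\end{description}

The \emph{lattice model} is the case where $S=\Z_+$, $R$ is an integer, $p_k(t;\cdot)=p_\circ$ for $t\ge R$, $p(z;\cdot)=p_1(y;\cdot)$ for $x\ge R$, and $p(z;\cdot)=p_2(x;\cdot)$ for $y\ge R$. There (B) is automatic, and (I) holds if $q_1,q_2$ are irreducible. Every walk of~\cite{cmw} is of this type (see Proposition~2.5 there) and satisfies (L).

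A \emph{target} is a bounded Borel set $K\supseteq\X_{\mathrm c}$ whose passage time $\tau:=\inf\{n\ge0:Z_n\in K\}$ has the following property: for each $L$ there is $m$ with $\inf_{|z|\le L}\P_z(\tau\le m)>0$. Under the hypotheses of~\cite{cmw}, every $B_r$ with $r>R\sqrt2$ is a target. A state $z\notin K$ is \emph{free} if $\P_z(\sup_{n<\tau}|Z_n|>s)>0$ for every $s$. From any other state, $\tau$ has exponentially bounded tails.

\subsection{Classification and exact tail asymptotics}

Consider a triple $(\Sigma,v_1,v_2)$, where $\Sigma$ is positive definite, $e_2^\top v_1>0$ and $e_1^\top v_2>0$. Let $T_\Sigma$ be the upper triangular matrix with positive diagonal such that $T_\Sigma\Sigma T_\Sigma^\top=I$. It maps the quadrant onto a wedge of angle $\varphi_0=\arccos(-\rho)$, where $\rho$ is the correlation coefficient of $\Sigma$. Define $\varphi_1,\varphi_2\in(-\pi/2,\pi/2)$ by requiring that $T_\Sigma v_1$ and $T_\Sigma v_2$ be positive multiples of
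\begin{equation}\label{eq:angles}
(-\sin\varphi_1,\cos\varphi_1)\quad\text{and}\quad(\sin(\varphi_0-\varphi_2),-\cos(\varphi_0-\varphi_2)).
\end{equation}
The \emph{exponent} of the triple is $(\varphi_1+\varphi_2)/\varphi_0$.

Let $\mu_k(t)$ be the mean of $p_k(t;\cdot)$. For $s\in[R,\infty]$, put
\[
\Sigma(s):=\int_{B_s}ww^\top p_\circ(\mathrm dw),\qquad
\mu_k^s(t):=\begin{cases}\int_{B_s}w\,p_k(t;\mathrm dw)&\text{if }t<R,\\ \mu_k(t)\1_{\{t\le s\}}&\text{if }t\ge R.\end{cases}
\]

\begin{proposition}\label{prop:parameters}
\begin{enumerate}[label=(\roman*)]
\item Each $q_k$ has a $\sigma$-finite invariant measure $\pi_k$, unique up to a constant factor. The vectors $\bmu_k(s):=\int\mu_k^s\ud\pi_k$ converge to $\bmu_k:=\int\mu_k\ud\pi_k$, and $e_2^\top\bmu_1>0$, $e_1^\top\bmu_2>0$.
\item Let $\chi$ be the exponent of $(\Sigma,\bmu_1,\bmu_2)$. For $s\ge s_0$, a large constant, let $\chi(s)$ be the exponent of $(\Sigma(s),\bmu_1(s),\bmu_2(s))$, and put $\chi(s):=\chi$ for $s<s_0$. Then $\chi(s)\to\chi$. Under \textup{(L)}, $\int_1^\infty|\chi(s)-\chi|s^{-1}\ud s<\infty$.
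\item All sufficiently large balls are targets. Given a target, all states of sufficiently large norm are free.
\end{enumerate}
\end{proposition}

In the lattice model, $\chi$ is the parameter of~\cite{cmw}. Define $g$ and $H$ by \eqref{eq:H}, with $H:=1$ on $[0,1]$. The function $g$ is regularly varying of index $\chi$. If $\chi>0$ then $H\sim g/\chi$, and we write $H(s)=s^\chi\ell(s)$ for $s\ge1$, with $\ell$ slowly varying and $\ell:=1$ on $[0,1]$. Under (L), $H(s)\sim cs^\chi$ if $\chi>0$, and $H(s)\sim c\log s$ if $\chi=0$.

Let $W$ be Brownian motion in the quadrant with covariance $\Sigma$ and reflection vectors $\bmu_1,\bmu_2$, stopped at the time $T_0$ when it reaches the origin (see \S\ref{sec:rbm}). For $\chi>0$ put
\[
u(x):=\P_x(T_0>1),\qquad m(x):=\E_xT_0 .
\]
Then $u(x)\asymp1\wedge|x|^\chi$, and $m(x)\asymp|x|^2$ if $\chi>2$. Call the step from $Z_n$ to $Z_{n+1}$ a \emph{leap} if $|Z_{n+1}|>2|Z_n|$, and let
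\[
\Lambda_z(A):=\E_z\#\{n<\tau:|Z_{n+1}|>2|Z_n|,\ Z_{n+1}\in A\}.
\]

\begin{theorem}\label{thm:main}
Suppose that \textup{(M)}, \textup{(H)}, \textup{(I)} and \textup{(D)} hold. If $\chi=0$, suppose also that \textup{(B)} or \textup{(L)} holds. Fix a target $K$ and a free state $z$.
\begin{enumerate}[label=(\roman*)]
\item $\P_z(\tau<\infty)=1$ if and only if $H(\infty)=\infty$.
\item If $\chi\le0$, or if $\chi>0$ and $\int H(|v|)\Lambda_z(\mathrm dv)<\infty$, then there is $V(z)\in(0,\infty)$ such that
\[
\P_z(\tau>n)\sim V(z)/H(\sqrt n).
\]
\item If $\chi>0$ and $\int H(|v|)\Lambda_z(\mathrm dv)=\infty$, then $H(\sqrt n)\P_z(\tau>n)\to\infty$ and
\[
\P_z(\tau>n)\sim\int u\Bigl(\frac v{\sqrt n}\Bigr)\frac{\ell(|v|\wedge\sqrt n)}{\ell(\sqrt n)}\,\Lambda_z(\mathrm dv).
\]
\item Let $\chi>0$ and $H_d(t):=H(t)\int_0^tr^{d-1}H(r)^{-1}\ud r$. Case \textup{(ii)} applies if $\E H_1(\xb)+\E H_2(\xo)<\infty$. This holds if $\chi<1$, or if $\E\xb^p+\E\xo^p<\infty$ for some $p>\chi$. Under \textup{(L)}, $p=\chi$ suffices.
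\end{enumerate}
\end{theorem}

In the lattice model we can evaluate the integrals. Let $\cI$ consist of the symbol $\circ$ and the pairs $(k,t)$ with $k\in\{1,2\}$ and $0\le t<R$. For $i\in\cI$, let $\X_i$ be the interior or the corresponding boundary half-line, and let the $J_i$ be independent with the corresponding jump laws. Take
\[
\xo:=R+|J_\circ|,\qquad\xb:=R+\max_{i\ne\circ}|J_i|,\qquad N_i(z):=\E_z\#\{n<\tau:Z_n\in\X_i\}.
\]
Extend $u$ and $m$ to $\R^2$ by $u(x):=u(x^+)$ and $m(x):=m(x^+)$; both vanish at the origin.

\begin{theorem}\label{thm:lattice}
Consider the lattice model, with \textup{(L)} and $\chi>0$. Fix a target and a free state $z$, and let $\cI_*:=\{i\in\cI:\E|J_i|^\chi=\infty\}$.
\begin{enumerate}[label=(\roman*)]
\item For all $n\ge1$,
\begin{equation}\label{eq:order}
\P_z(\tau>n)\asymp\E\biggl[(\xb\wedge\xo)^2\Bigl(1\wedge\frac{\xb\vee\xo}{\sqrt n}\Bigr)^{\chi}\biggr].
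\end{equation}
For $p>0$, we have $\E_z\tau^p<\infty$ if and only if $2p<\chi$ and $\E|J_i|^{2p}<\infty$ for all $i\in\cI$.
\item The sequence $n^{\chi/2}\P_z(\tau>n)$ has a limit in $(0,\infty]$, which is finite if and only if $\cI_*=\emptyset$.
\item Suppose that $\cI_*\ne\emptyset$. If $\chi\le2$ or $\E\xb^2<\infty$, then
\begin{equation}\label{eq:one}
\P_z(\tau>n)\sim\sum_{i\in\cI_*}N_i(z)\,\E\,u\Bigl(\frac{J_i}{\sqrt n}\Bigr).
\end{equation}
If $\chi>2$ and $\E\xb^2=\infty$, then
\begin{equation}\label{eq:two}
\P_z(\tau>n)\sim\sum_{i\ne\circ}N_i(z)\,\E\biggl[u\Bigl(\frac{J_i}{\sqrt n}\Bigr)+m(J_i)\,u\Bigl(\frac{J_\circ}{\sqrt n}\Bigr)\1_{\{|J_i|\le|J_\circ|\}}\biggr].
\end{equation}
All the $N_i(z)$ that appear are positive and finite.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}[label=(\alph*),wide]
\item The extra hypothesis at $\chi=0$ is void in the lattice model, and cannot be omitted in general (Example~\ref{ex:falls}). Every walk of~\cite{cmw} with $\chi=0$ is recurrent, with tail asymptotic to a multiple of $1/\log n$. Without (L), the slowly varying corrections do occur (Example~\ref{ex:log}).
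\item The last term in \eqref{eq:two} describes two big jumps: a boundary jump $J_i$ gains an expected time $m(J_i)$, during which a longer interior jump occurs. This term can dominate. Suppose that $\chi>3$, that $\P(\xo>t)\asymp t^{-3}$, and that outside a bounded set $\xb$ takes only values $t_k$, with probabilities of order $t_k^{-3/2}$, where $t_{k+1}\asymp e^{t_k}$. For $n\asymp t_{k+1}^{1/2}$, the sum $\sum_i\E u(J_i/\sqrt n)$ has order $n^{-3/2}$, whereas \eqref{eq:order} has order $n^{-3/2}\sqrt{\log n}$.
\item We do not compute $V$, $N_i$ or $u$ in closed form. Outside the setting of Theorem~\ref{thm:lattice}, the exact criterion separating (ii) from (iii) in Theorem~\ref{thm:main} involves $\Lambda_z$, and we claim only sufficiency in (iv).
\end{enumerate}
\end{remarks}

\subsection{Organization of the paper}

In \S\ref{sec:radial} we introduce a summable error function and a radial coordinate. In \S\ref{sec:stab} we study the walk near one axis. Theorem~\ref{thm:main} is proved in \S\ref{sec:proofs}, and Theorems~\ref{thm:lattice} and~\ref{thm:lindley} in \S\ref{sec:examples}. The facts that we need about $W$ are proved in \S\ref{sec:rbm}.

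Constants $c,C\in(0,\infty)$ may change from line to line. They depend on the model, the target and, once it has been fixed, the free state $z$. We use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions~\cite[\S1.5]{bgt}.

\section{Truncated moments and a radial coordinate}\label{sec:radial}

Errors at distance $r\ge1$ from the origin will be measured by
\[
\eta(r):=\E\Bigl[\xo^2\Bigl(\frac\xo r\wedge\frac r\xo\Bigr)^{1/2}\Bigr]+\E\Bigl[\xb\Bigl(\frac\xb r\wedge\frac r\xb\Bigr)^{1/2}\Bigr].
\]
We have $\eta(r)\ge r^{-1/2}$, and $\eta(r')\asymp\eta(r)$ for $r'\in[r,2r]$. Summing geometric series inside the expectations gives
\begin{equation}\label{eq:summable}
\sum_{j\ge0}\eta(2^j)<\infty,\qquad\text{and, under (L),}\qquad\sum_{j\ge0}j\,\eta(2^j)<\infty .
\end{equation}
Comparing integrands shows that each of the following is at most $\eta(r)$:
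\begin{equation}\label{eq:eta}
r^{-1/2}\E\bigl[\xo(\xo\wedge r)^{3/2}\bigr],\qquad r^2\,\E\Bigl[\frac{\xo^3}{r^3}\wedge\frac\xo r\Bigr],\qquad r\,\E\Bigl[\frac{\xb^2}{r^2}\wedge\frac{\xb^{1/2}}{r^{1/2}}\Bigr].
\end{equation}

Given a triple $(\Sigma,v_1,v_2)$ with exponent $\chi$, write $(r,\theta)$ for the polar coordinates of $T_\Sigma z$, and define
\[
\omega(z):=r\exp\int_0^\theta\tan(\varphi_1-\chi t)\ud t,\qquad z\in\R_+^2\setminus\{0\}.
\]
The argument of the tangent stays between $\varphi_1$ and $-\varphi_2$. Hence $\omega$ is positive, homogeneous of degree one, and smooth jointly in $z$ and the triple, even where $\chi=0$.

\begin{lemma}\label{lem:harmonic}
Let $h:=\omega^\chi$ if $\chi\ne0$, and $h:=\log\omega$ if $\chi=0$. Then $\operatorname{tr}(\Sigma D^2h)=0$. Moreover $v_1^\top\nabla h=0$ on the horizontal axis and $v_2^\top\nabla h=0$ on the vertical axis.
\end{lemma}
\begin{proof}
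In the wedge, $h$ equals $r^\chi\cos(\chi\theta-\varphi_1)/\cos\varphi_1$ or $\log r+\theta\tan\varphi_1$, and both are harmonic. In the polar frame its gradient is parallel to $(1,\tan(\varphi_1-\chi\theta))$. In that frame the vectors \eqref{eq:angles} are $(-\sin\varphi_1,\cos\varphi_1)$ at $\theta=0$ and $(-\sin\varphi_2,-\cos\varphi_2)$ at $\theta=\varphi_0$.
\end{proof}

From now on $\omega$ refers to $(\Sigma,\bmu_1,\bmu_2)$, and $\omega_s$ to the triple that defines $\chi(s)$. Our Lyapunov function is
\[
U(z):=H\bigl(\omega_{|z|}(z)\bigr)\ \text{ for }z\notin K,\qquad U:=0\ \text{ on }K .
\]
Off $K$ we have $|z|\ge1$ and $1\le U(z)\asymp H(|z|)$. If $\chi>0$, then $U(z)\sim\ell(|z|)\omega(z)^\chi$ as $|z|\to\infty$.

\section{Stabilization of boundary drifts, with a rate}\label{sec:stab}

We treat the horizontal axis and drop the index $k=1$. Let $Z'$ be the \emph{half-plane walk} on $\R\times S$: its second coordinate is $Y_n$, and its increment $\Delta_n:=Z'_{n+1}-Z'_n$ has law $p_1(Y_n;\cdot)$. Thus $Y$ has kernel $q$. By maximal coupling at each step, construct i.i.d.\ $\zeta_n$ with law $p_\circ$ such that, given the past and $Y_n=y$, we have $\Delta_n\neq\zeta_n$ with probability at most $\P(\xo\ge y)$. For $y\ge R$ and non-decreasing $f\ge0$, stochastic domination gives
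\begin{equation}\label{eq:coupling}
\E_y\bigl[f(|\Delta_0|)+f(|\zeta_0|);\,\Delta_0\ne\zeta_0\bigr]\le2\,\E[f(\xo);\,\xo\ge y].
\end{equation}
Put $b(y):=\E[\xo;\xo\ge y]$. This function is non-increasing and integrable, and $yb(y)\to0$. By \eqref{eq:coupling}, $|\mu(y)|\le2b(y)$ for $y\ge R$. Hence $|\mu^s|\le Cb$ everywhere, uniformly in $s$.

\begin{lemma}\label{lem:corrector}
The kernel $q$ has a $\sigma$-finite invariant measure $\pi$, unique up to a factor, and $\pi[0,t]\le Ct$ for $t\ge1$. For a large constant $L\ge R$, normalize $\pi[0,L]=1$. For each $s\in[L,\infty]$ there is $\Psi_s:S\to\R^2$ with
\begin{equation}\label{eq:poisson}
\mu^s+(q-I)\Psi_s=\bmu(s)\1_{[0,L]}.
\end{equation}
The function $\Psi_\infty$ is locally bounded and $o(y)$ at infinity, while for $s<\infty$,
\begin{equation}\label{eq:psi}
|\Psi_s(y)|\le C\eta(s)\sqrt{s(1+y\wedge s)} .
\end{equation}
\end{lemma}
\begin{proof}
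By (D) and (H), there is $c_0>0$ such that from all large $y$ the chain $Y$ drops by at least $c_0$ with probability at least $c_0$. So if $F$ is non-decreasing and concave, with $-F''$ non-increasing, then
\[
(q-I)F(y)\le2b(y)F'(y)+c_1F''(y)\quad\text{for }y>L,
\]
where $c_1:=c_0^3/2$ and $L$ is large. For $F(y)=\sqrt y$ the right side is negative, after increasing $L$. By (I), $Y$ is a.s.\ unbounded, whereas a non-negative supermartingale is a.s.\ bounded. Hence $T:=\inf\{n\ge1:Y_n\le L\}$ is a.s.\ finite.

For $t\ge1$ take $F_t(0)=0$ and $F_t'(y)=(1-\frac y{2t})^+\exp(-\frac2{c_1}\int_0^yb)$. Then $0\le F_t(y)\le y\wedge t$ and $(q-I)F_t\le-ct^{-1}\1_{[0,t]}+C\1_{[0,L]}$. Therefore, for every stopping time $\theta$,
\begin{equation}\label{eq:green1}
\E_y\#\{n<\theta:Y_n\le t\}\le Ct\bigl(y\wedge t+\E_y\#\{n<\theta:Y_n\le L\}\bigr).
\end{equation}
For $\theta=T$ the last expectation is at most one. Since $b(y)\1_{\{y\le s\}}=\E[\xo;y\le\xo\wedge s]$, Fubini's theorem shows that $\gamma_s(y):=\E_y\sum_{n<T}\mu^s(Y_n)$ satisfies
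\begin{equation}\label{eq:gamma}
|\gamma_s(y)|\le C\,\E\bigl[\xo(\xo\wedge s)(1+y\wedge\xo\wedge s)\bigr].
\end{equation}

Let $\tilde q$ be the kernel of $Y_T$ on $[0,L]$. Take $m,\varpi$ from (I), and $i$ with $\varpi q^i[0,L]>0$. The average $\bar q$ of $\tilde q,\dots,\tilde q^{m+i}$ dominates a fixed non-zero measure. By Doeblin's theorem, $\bar q$ has a unique invariant law $\tilde\pi$, and $I-\bar q$ has a bounded inverse on bounded functions of $\tilde\pi$-mean zero. Since $\tilde q$ commutes with $\bar q$, it preserves $\tilde\pi$. Since $I-\bar q$ is $I-\tilde q$ times a polynomial in $\tilde q$, the operator $I-\tilde q$ also has a bounded inverse on these functions.

The chain $Y$ is thus Harris recurrent. Its invariant measure is unique up to a factor~\cite[Theorem~10.0.1]{mt}, and is $\pi(A)=\E_{\tilde\pi}\#\{n<T:Y_n\in A\}$. So $\pi[0,t]\le Ct$ by \eqref{eq:green1}, and $\bmu(s)=\int\gamma_s\ud\tilde\pi$.

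Solve $(I-\tilde q)\psi_s=\gamma_s-\bmu(s)$ on $[0,L]$, with $\psi_s$ bounded uniformly in $s$, and set
\[
\Psi_s(y):=\gamma_s(y)-\bmu(s)\1_{[0,L]}(y)+\E_y\psi_s(Y_T).
\]
Then $\Psi_s=\psi_s$ on $[0,L]$. Conditioning on the first step gives $q\Psi_s(y)=\gamma_s(y)-\mu^s(y)+\E_y\psi_s(Y_T)$, which is \eqref{eq:poisson}. The claim about $\Psi_\infty$ follows from \eqref{eq:gamma} and dominated convergence. For \eqref{eq:psi}, use \eqref{eq:eta} and $1+y\wedge\xo\wedge s\le\sqrt{2(1+y\wedge s)(\xo\wedge s)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parameters}(i)--(ii)]
The bound on $\pi$ gives $\int b\ud\pi<\infty$, so $\bmu(s)\to\bmu$ by dominated convergence. If $e_2^\top\bmu\le0$, then $Y_n+e_2^\top\Psi_\infty(Y_n)$ is a supermartingale that is bounded below. This would make $Y$ bounded, contradicting (I). So (i) holds.

For $s'\in[s,2s]$ we have $|\Sigma(s')-\Sigma(s)|\le Cs^2\P(\xo>s)$ and $|\bmu(s')-\bmu(s)|\le Cs\P(\xb>s)+Csb(s)$. Both bounds are $O(\eta(s))$ by \eqref{eq:eta}. By smoothness in the triple, for large $s$,
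\begin{equation}\label{eq:slow}
|\chi(s')-\chi(s)|+\sup_z|\omega_{s'}(z)/\omega_s(z)-1|\le C\eta(s),\qquad s'\in[s,2s].
\end{equation}
Together with \eqref{eq:summable}, this gives (ii).
\end{proof}

\begin{lemma}\label{lem:occupation}
Let $T_r:=\inf\{n:Y_n>r\}$. For all large $r$, all $y\le r$ and all $t\in[1,r]$,
\begin{gather}
\E_y\#\{n<T_r:Y_n\le t\}\le Crt,\label{eq:occ}\\
\E_y\sum_{n<T_r}\Bigl(b(Y_n)|\Psi_r(Y_n)|+|\Psi_r(Y_{n+1})-\Psi_r(Y_n)|^2\Bigr)\le Cr^2\eta(r)^2.\label{eq:qv}
\end{gather}
\end{lemma}
\begin{proof}
Let $\theta:=T_r\wedge N$ for an integer $N$, and let $n(t)$ be the left side of \eqref{eq:green1}. Then $n(t)\le Ct(r+n(L))$. The process $Y_n+e_2^\top\Psi_\infty(Y_n)$ has drift $e_2^\top\bmu\,\1_{[0,L]}$, so
\[
n(L)\le C(r+\E_yY_\theta)\le C\bigl(r+n(L)\E[\xb;\xb>r]+n(r)b(r)\bigr)\le Cr+o(1)n(L).
\]
Hence $n(L)\le Cr$, and \eqref{eq:occ} follows on letting $N\to\infty$.

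For $y\le r$ we have $b(y)\sqrt{1+y}\le\E[\xo\sqrt{2(\xo\wedge r)};\,y\le\xo\wedge r]$. So \eqref{eq:psi}, \eqref{eq:occ} and \eqref{eq:eta} bound the first term in \eqref{eq:qv}. For the second, use $|a'-a|^2=|a'|^2-|a|^2-2a^\top(a'-a)$ with $a=\Psi_r(Y_n)$ and $a'=\Psi_r(Y_{n+1})$. The telescoping part is at most $\sup|\Psi_r|^2\le Cr^2\eta(r)^2$. The remaining part is controlled by the first term, because $|(q-I)\Psi_r|\le Cb+C\1_{[0,L]}$; the indicator contributes at most $Cr^{3/2}\eta(r)\le Cr^2\eta(r)^2$.
\end{proof}

\section{Tails of passage times}\label{sec:proofs}

\subsection{Outline of the argument}

We cut the path into blocks, in each of which the walk moves a distance comparable to its norm. Over one block, $U(Z)$ is a martingale up to an error of order $\eta g$, unless there is a very long jump. These errors are summable over dyadic scales. This settles the case $\chi\le0$. For $\chi>0$, the only other contributions to the mean of $U$ come from leaps. We keep track of them until the walk reaches distance $\delta\sqrt n$, and from there we use the Brownian approximation.

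\subsection{Estimates for one block}

Let $\cD(z):=\{w:|w-z|<|z|/4\}$. A \emph{block} started at $z$ lasts until the exit time $\sigma$ from $\cD(z)$. The exception is when $|z|\le r_1$, a large constant with $K\subset B_{r_1/2}$; then $\sigma:=1$. The block is \emph{regular} if $|Z_\sigma-z|\le|z|/3$, and \emph{irregular} otherwise. We also write $\sigma$ for the exit time of $W$ from $\cD(W_0)$. Put
\[
f_r(w):=\int_1^{\omega_r(w)/r}t^{\chi(r)-1}\ud t .
\]

\begin{proposition}\label{prop:block}
The following hold as $r:=|z|\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item $\E_z\sigma=O(r^2)$ and $\E_z\#\{n<\sigma:Z_n\in\X_\rb\}=O(r)$.
\item $\E_z[(1+|Z_\sigma|/r)^{1/2};\text{irregular}]=O(\eta(r))$ and $\E_z[1+|Z_\sigma|/r;\text{irregular}]\to0$.
\item $\E_z[f_r(Z_\sigma)-f_r(z);\text{regular}]=O(\eta(r))$ and $\E_z[U(Z_\sigma)-U(z);\text{regular}]=O(\eta(r)g(r))$.
\item If $z/r\to x$, then $(\sigma/r^2,Z_\sigma/r)$ converges in law to $(\sigma,W_\sigma)$ under $\P_x$.
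\end{enumerate}
\end{proposition}
\begin{proof}
By symmetry, assume that $z$ lies on or below the diagonal. Points of $\cD(z)$ then have first coordinate above $r/3$ and second coordinate below $r$. Hence the exit time $\sigma'$ of $Z'$ from $\cD(z)$ is at most $T_r$. From any starting point in $\cD(z)$, couple the steps of $Z$ and $Z'$ maximally. By (H), \eqref{eq:occ} and \eqref{eq:eta}, they separate by time $\sigma'$ with probability at most
\[
Cr^2\P(\xo\ge r/3)+Cr\P(\xb\ge r/3)\le C\eta(r).
\]

\emph{Parts (a) and (b).} The bounds in (a) hold for $Z'$ by \eqref{eq:occ}. Restart the coupling after each separation. The number of restarts has bounded mean, so (a) follows. An irregular block ends with a jump longer than $r/12$. So for $\beta\in\{1/2,1\}$, part (a) gives
\[
\E_z[(1+|Z_\sigma|/r)^\beta;\text{irregular}]\le Cr^2\E[(\xo/r)^\beta;\xo>r/12]+Cr\E[(\xb/r)^\beta;\xb>r/12].
\]
This proves (b), by \eqref{eq:eta} and (M).

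\emph{Part (c).} Multiply $f_r$ by a smooth cut-off that equals one within distance $r/3$ of $z$ and vanishes beyond distance $r/2$. This gives a function $f$ on the upper half-plane with $|D^jf|\le Cr^{-j}$ for $0\le j\le3$. Let $w\in\cD(z)$ have second coordinate $y$. According as $y\ge R$ or $y<R$, we use the first or the second of the expansions
\begin{align*}
f(w+v)-f(w)&=v^\top\nabla f(w)+\tfrac12v^\top D^2f(w)v\,\1_{\{|v|\le r\}}+O\bigl((|v|/r)^3\wedge(|v|/r)\bigr),\\
f(w+v)-f(w)&=v^\top\nabla f(w)\1_{\{|v|\le r\}}+O\bigl((|v|/r)^2\wedge1\bigr).
\end{align*}
Take $w=Z_n'$ and $v=\Delta_n$, and sum over $n<\sigma'$. By \eqref{eq:occ} and \eqref{eq:eta}, the remainders have total mean $O(\eta(r))$.

For the quadratic term, $\operatorname{tr}(\Sigma(r)D^2f)=0$ on $\cD(z)$ by Lemma~\ref{lem:harmonic}. By \eqref{eq:coupling}, the truncated second moment matrix at height $y\ge R$ differs from $\Sigma(r)$ by at most $C\E[(\xo\wedge r)^2;\xo\ge y]$. So this term contributes at most $Cr^{-1}\E(\xo\wedge r)^3\le C\eta(r)$. Writing $\gamma_n:=\nabla f(Z'_n)$, we have
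\[
\E_zf(Z'_{\sigma'})-f(z)=\E_z\sum_{n<\sigma'}\gamma_n^\top\mu^r(Y_n)+O(\eta(r)).
\]

Now substitute \eqref{eq:poisson}. The boundary condition in Lemma~\ref{lem:harmonic} gives $|\gamma_n^\top\bmu(r)|\le Cr^{-2}$ when $Y_n\le L$, so these terms contribute $O(1/r)$. With $\psi_n:=\Psi_r(Y_n)$, it remains to estimate the mean of
\[
\sum_{n<\sigma'}\gamma_n^\top(\psi_{n+1}-\psi_n)=\bigl[\gamma_n^\top\psi_n\bigr]_0^{\sigma'}-\sum_{n<\sigma'}\psi_n^\top(\gamma_{n+1}-\gamma_n)-\sum_{n<\sigma'}(\psi_{n+1}-\psi_n)^\top(\gamma_{n+1}-\gamma_n).
\]
The first term is $O(\eta(r))$, since $|\psi_n|\le Cr\eta(r)$. The conditional mean of $\gamma_{n+1}-\gamma_n$ is $O(r^{-2}b(Y_n)+r^{-3})$, so the second term has mean $O(\eta(r))$ by Lemma~\ref{lem:occupation}. Finally,
\[
\E_z\sum_{n<\sigma'}|\gamma_{n+1}-\gamma_n|^2\le Cr^{-4}\bigl(r^2\E\xo^2+r\E(\xb\wedge r)^2\bigr)\le Cr^{-2},
\]
so the third term has mean $O(\eta(r))$ by \eqref{eq:qv} and the Cauchy--Schwarz inequality. As $f$ is bounded, the coupling and (b) give the first claim in (c).

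By \eqref{eq:slow}, $g(t)=g(r)(t/r)^{\chi(r)}(1+O(\eta(r)))$ for $t\asymp r$, and $\omega_{|w|}(w)=\omega_r(w)(1+O(\eta(r)))$ for $|w|\asymp r$. So on a regular block
\[
U(Z_\sigma)-U(z)=g(r)\bigl(f_r(Z_\sigma)-f_r(z)+O(\eta(r))\bigr),
\]
which gives the second claim.

\emph{Part (d).} Let $\tilde\Delta_n:=0$ if $Y_n<R$ and $|\Delta_n|>r$, and $\tilde\Delta_n:=\Delta_n$ otherwise. With probability $1-O(\eta(r))$, the two agree for all $n<T_r$. For $n<T_r$, the variables $\tilde\Delta_n-\mu^r(Y_n)-\zeta_n$ are martingale differences. By \eqref{eq:coupling} and \eqref{eq:occ}, their total variance is at most
\[
Cr\E[\xo^2(\xo\wedge r)]+Cr\E(\xb\wedge r)^2=o(r^2).
\]
Also, $\sum_{j<n}(q-I)\Psi_r(Y_j)$ differs from $\psi_n-\psi_0=o(r)$ by a martingale whose variance at $T_r$ is $o(r^2)$, by \eqref{eq:qv}. Doob's inequality and \eqref{eq:poisson} therefore give
\[
Z'_n=z+\sum_{j<n}\zeta_j+\eps_n+\bmu(r)\,\#\{j<n:Y_j\le L\},\qquad n\le T_r,
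\]
where $\max_{n\le T_r}|\eps_n|/r\to0$ in probability.

Write the second coordinate of this identity as $Y_n=y_n+k_n$, where $k_n$ comes from the last term. The sequence $k_n$ is non-decreasing, has bounded increments, and increases only when $Y_n\le L$. Since $Y_n\ge0$, it follows that $0\le k_n-\max_{j\le n}(-y_j)^+\le C$. So up to time $T_r$, the path of $Z'$ is within $o(r)$, in probability, of the path obtained by applying \eqref{eq:skorokhod} to $\sum_{j<n}\zeta_j$. Donsker's theorem, Lemma~\ref{lem:exit} and the coupling give (d).
\end{proof}

By (d), Lemma~\ref{lem:exit} and compactness of the set of directions, for $\lambda\in\{3/4,5/4\}$ and $\eps>0$,
\begin{equation}\label{eq:nondeg}
\liminf_{|z|\to\infty}\P_z(|Z_\sigma-\lambda z|<\eps|z|)>0,\qquad\lim_{\delta\to0}\limsup_{|z|\to\infty}\P_z(\sigma\le\delta|z|^2)=0 .
\end{equation}
Iterating the first statement, and using (a) to bound the durations, proves Proposition~\ref{prop:parameters}(iii).

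\subsection{Occupation of annuli}

Let $\sigma_k$ be the time at which the $k$th block ends, with $\sigma_0:=0$. The chain $\hZ_k:=Z_{\sigma_k}$ is killed at its first entry $\htau$ into $K$. Both entry into $K$ and leaps can occur only at the last step of a block. Let $G(w,A)$ and $\hG(w,A)$ be the expected numbers of visits of $Z$ and $\hZ$ to $A$ before entering $K$. By the definition of a target,
\begin{equation}\label{eq:target}
\sup_w\hG(w,B_s)\le\sup_wG(w,B_s)<\infty\quad\text{for each }s .
\end{equation}
Let $\nu_s:=\inf\{k:|\hZ_k|>s\}$, with $\nu_s:=\infty$ if the chain is killed first. By \eqref{eq:target}, $\nu_s\wedge\htau$ has finite mean. For the fixed free state $z$, and $j\ge0$, put
\[
a(s):=\P_z(\nu_s<\infty)>0,\qquad A_j:=\{w\notin K:2^j\le|w|<2^{j+1}\},\qquad g_j:=g(2^j).
\]

In the next lemma, $\hZ$ may also be killed at the end of some specified kind of irregular block. Functions are set to zero after killing. The \emph{drift} of $F$ at $w$ is $e(w):=\E_wF(\hZ_1)-F(w)$.

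\begin{lemma}\label{lem:annuli}
Let $\eps_j\ge0$ be summable.
\begin{enumerate}[label=(\roman*)]
\item Let $F=U$, or let $H(\infty)<\infty$ and $F=H(\infty)-U$ off $K$. Suppose that $e\le\eps_jg_j$ on $A_j$ for all $j$. There are $j_0$ and $C$ such that, for every starting state $w$ and stopping time $\theta$, the expected numbers $n_j$ of visits to $A_j$ before $\theta$ satisfy
\[
\sup_jg_jn_j\le C\Bigl(F(w)+\sum_{j<j_0}n_j\Bigr).
\]
\item Let $F=U$ and $H(\infty)=\infty$, and suppose that $|e|\le\eps_jg_j$ on $A_j$ for all $j$. Then $g_jn_j\le CU(w)$, and $\E_w[U(\hZ_{\nu_s});\nu_s<\infty]$ has a finite limit as $s\to\infty$. If $|w|$ is large, this expectation is at least $U(w)/2$ for all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By monotone convergence we may assume that $\theta\le N\wedge\nu_N$ for some $N$, so that the supremum is finite. For large $j$, the values of $F$ on $A_j\cup A_{j+1}$ lie in an interval in $\R_+$ of length $Cg_j$. Let $f(0)=0$, and let $f'$ equal one to the left of this interval, vanish to its right, and be linear across it. By \eqref{eq:nondeg}, with probability at least $c$ a block from $A_j$ is regular, ends in $A_j\cup A_{j+1}$, and changes $F$ by at least $cg_j$. By concavity, the drift of $f\circ F$ on $A_i$ is therefore at most $\eps_ig_i-cg_j\1_{\{i=j\}}$. Since $0\le f\circ F\le F$,
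\[
cg_jn_j\le F(w)+\sum_i\eps_ig_in_i .
\]
Choose $j_0$ large, with $\sum_{i\ge j_0}\eps_i<c/2$, and take the supremum over $j\ge j_0$.

(ii) Part (i) and \eqref{eq:target} give $g_jn_j\le CU(w)$. Applying this at the first entry to $A_j$ gives also $g_jn_j\le CH(2^j)$. Hence
\[
\E_w\sum_k|e(\hZ_k)|\le C\sum_j\eps_j\bigl(U(w)\wedge H(2^j)\bigr),
\]
which is finite, and is $o(U(w))$ as $|w|\to\infty$. The expectation in the statement equals $U(w)+\E_w\sum_{k<\nu_s}e(\hZ_k)$, and the claims follow.
\end{proof}

\subsection{The transient and critical cases}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\chi\le0$]
Call a block a \emph{fall} if $|\hZ_{k+1}|<|\hZ_k|/2$. Under (B) there are no falls from states of large norm.

\emph{The case $H(\infty)<\infty$.} Here $\chi<0$, or else $\chi=0$ and (B) holds, since (L) would give $H(s)\sim c\log s$. Kill $\hZ$ at falls and take $F=H(\infty)-U$. An irregular block from $A_j$ increases $F$ by at most $Cg_j$. So by Proposition~\ref{prop:block}(b,c), Lemma~\ref{lem:annuli}(i) applies with $\eps_j=C\eta(2^j)$.

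Fix a large $i\ge j_0$ with $K\subset B_{2^{i-2}}$, and let $\theta$ be the first time that the chain is alive with $|\hZ_k|<2^i$. Then $g_jn_j\le CF(w)$, and hence
\[
\E_w[F(\hZ_\theta);\theta<\infty]\le F(w)+\sum_j\eps_jg_jn_j\le CF(w).
\]
As $F$ is bounded away from zero on $B_{2^i}\setminus K$, we get $\P_w(\theta<\infty)\to0$ as $|w|\to\infty$.

Under (B), there is no fall before $\theta$. If $\chi<0$, the strong Markov property gives $n_j\le Cg_j^{-1}\sup_{A_j}F\le C$. A fall before $\theta$ then has probability at most $C\sum_{j\ge i}\eta(2^j)<1/3$. In both cases $\P_w(\tau=\infty)\ge1/2$ for large $|w|$. Since $z$ is free, $\P_z(\tau=\infty)>0$. This proves (i) and (ii).

\emph{The case $\chi=0$ and $H(\infty)=\infty$.} Now $g$ and $H$ are slowly varying, and $H/g\to\infty$. We use no extra killing. On a block from $w$, with $|w|=r$, that is not a fall,
\[
|U(\hZ_1)-U(w)|\le Cg(r)(1+|\hZ_1|/r)^{1/2}.
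\]
Under (L) we have $g\asymp1$, and falls contribute $O(\eta(r)\log r)$ to the drift. So by Proposition~\ref{prop:block}(b,c) and \eqref{eq:summable}, Lemma~\ref{lem:annuli}(ii) applies. Thus $\hG(z,A_j)\le C/g_j$ and
\[
V_s:=\E_z[U(\hZ_{\nu_s});\nu_s<\infty]\to V(z)<\infty .
\]
The limit is positive, because $V_s\ge a(t)/2$ for a large fixed $t$ and all $s\ge t$.

Choose $C_0$ with $U\le H(C_0s)$ on $B_{2s}$ for all $s\geq 1$. Then
\[
H(cs)a(s)\le V_s\le H(C_0s)a(s)+\int_{B_s}\hG(z,\mathrm dw)\,\E_w\bigl(U(\hZ_1)-H(C_0s)\bigr)^+ .
\]
Only irregular blocks contribute to the integrand. It is therefore at most $C\eta(2^j)g_j$ on $A_j$, and it tends to zero for each $w$. By dominated convergence, $a(s)\sim V(z)/H(s)$.

For each fixed $\lambda$ we have $\P_z(\tau>n)\ge a(\lambda\sqrt n)\inf_{|w|>\lambda\sqrt n}\P_w(\sigma>n)$. Letting $n\to\infty$ and then $\lambda\to\infty$, \eqref{eq:nondeg} gives $\liminf H(\sqrt n)\P_z(\tau>n)\ge V(z)$.

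In the other direction, $\E_z\sigma_{\nu_s\wedge\htau}\le C\sum_{2^j\le s}4^j/g_j\le Cs^2/g(s)$, so
\[
\P_z(\tau>n)\le a(s)+\frac{Cs^2}{ng(s)} .
\]
Take $s=\sqrt n/\lambda_n$, where $\lambda_n:=H(\sqrt n)/g(\sqrt n)$ tends to infinity and is slowly varying. By Potter's bounds, $H(\sqrt n)-H(s)\le C\lambda_n^{1/2}g(\sqrt n)=o(H(\sqrt n))$, and the last term in the display is at most $C\lambda_n^{-1/2}/H(\sqrt n)$. This proves (ii), and (i) follows.
\end{proof}

\subsection{From the extent of an excursion to its duration}

For the rest of \S\ref{sec:proofs}, $\chi>0$. Put $d_\rb:=1$ and $d_\circ:=2$.

\begin{lemma}\label{lem:positive}
Let $\alpha\in(0,1]$ with $\alpha<\chi$. For all $w\notin K$, $j\ge0$, $t\ge1$ and $i\in\{\rb,\circ\}$,
\begin{equation}\label{eq:green2}
\hG(w,A_j)\le C,\qquad\int|v|^\alpha\,\hG(w,\mathrm dv)\le C|w|^\alpha,\qquad G(w,\X_i\cap B_t)\le Ct^{d_i}.
\end{equation}
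In particular $\tau<\infty$ a.s. Moreover, for each $\delta>0$,
\begin{equation}\label{eq:uniform}
\lim_{s\to\infty}\sup_{|w|\ge\delta s}\bigl|\P_w(\tau>s^2)-u(w/s)\bigr|=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $f:=\omega^\alpha$. By \eqref{eq:contract} and Proposition~\ref{prop:block}(b,d), the drift of $f$ is at most $-cf+C\1_{B_{r_2}}$ for some $r_2$. For $t\in[1,\infty]$, the drift of $f\wedge t$ is then at most $-cf\1_{\{f\le t\}}+C\1_{B_{r_2}}$. With \eqref{eq:target}, this gives
\[
\int_{\{f\le t\}}f(v)\,\hG(w,\mathrm dv)\le C(1+f(w)\wedge t).
\]
The first two bounds follow. The third follows from the first and Proposition~\ref{prop:block}(a).

Let $s\to\infty$ and $w/s\to x\ne0$. By Proposition~\ref{prop:block}(d) and the Markov property, $(\sigma_k/s^2,\hZ_k/s)$ converges in law to the corresponding pair for $W$, for each $k$. That pair tends to $(T_0,0)$ as $k\to\infty$. By \eqref{eq:green2},
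\[
\P_v(\tau>\eps s^2)\le C(|v|/t)^\alpha+Ct^2/(\eps s^2)\quad\text{for all }t\ge1,
\]
which is small when $|v|/s$ is small and $t=\sqrt{|v|s}$. So $\tau/s^2$ converges in law to $T_0$. By Lemma~\ref{lem:u}, the difference in \eqref{eq:uniform} tends to zero along this sequence. If instead $|w|/s\to\infty$, both terms tend to one, by \eqref{eq:nondeg} and Lemma~\ref{lem:u}.
\end{proof}

Write $Q(s):=\P_z(\tau>s^2)$. Let $o_\delta(1)$ denote a quantity that tends to zero when first $s\to\infty$ and then $\delta\to0$.

\begin{lemma}\label{lem:reduction}
We have $a(2s)\asymp a(s)\asymp Q(s)$, and
\[
Q(s)=(1+o_\delta(1))\,\E_z\bigl[u(\hZ_{\nu_{\delta s}}/s);\,\nu_{\delta s}<\infty\bigr].
\]
\end{lemma}
\begin{proof}
By \eqref{eq:nondeg}, four blocks double a large norm with probability at least $c$, so $a(2s)\ge ca(s)$. By \eqref{eq:uniform}, $Q(s)\ge ca(s)$.

Let $\theta:=\sigma_{\nu_{\delta s}\wedge\htau}$. Before time $\theta$ the walk stays in $B_{2\delta s}\setminus K$. Apply the Markov property at time $\lfloor\eps s^2/4\rfloor$, then Markov's inequality and \eqref{eq:green2}. For fixed $\eps,\delta\in(0,1]$ and large $s$, this gives
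\begin{equation}\label{eq:slowexit}
\P_z(\theta>\eps s^2)\le C\delta^2\eps^{-1}Q(s\sqrt\eps/2).
\end{equation}
In particular $Q(s)\le a(\delta s)+C\delta^2Q(s/2)$. For a small fixed $\delta$ we get $Q(s)/a(s)\le C+\frac12Q(s/2)/a(s/2)$. Hence $Q\le Ca$.

Let $I(s)$ be the expectation in the statement. The strong Markov property and \eqref{eq:uniform} give $Q(s)\ge I(s)-o(a(s))$, and
\[
Q(s)\le\E_z\Bigl[u\Bigl(\frac{\hZ_{\nu_{\delta s}}}{s\sqrt{1-\eps}}\Bigr);\,\nu_{\delta s}<\infty\Bigr]+o(a(s))+\P_z(\theta>\eps s^2).
\]
By \eqref{eq:slowexit}, the last term is at most $C_\eps\delta^2Q(s)$. By \eqref{eq:logcont}, the ratio of the first term to $I(s)$ tends to one as $\eps\to0$, uniformly in $s$ and $\delta$. Let $s\to\infty$, $\delta\to0$ and $\eps\to0$, in that order.
\end{proof}

By the strong Markov property, \eqref{eq:green2} and Proposition~\ref{prop:block}(a), we now have
\begin{equation}\label{eq:green3}
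\hG(z,A_j)\le Ca(2^j),\qquad G(z,\X_i\cap A_j)\le C2^{jd_i}a(2^j).
\end{equation}

\subsection{Completing the proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\chi>0$]
Part (i) is in Lemma~\ref{lem:positive}. Write $\Lambda:=\Lambda_z$, and put
\[
M(s):=1+\int H(|v|\wedge s)\Lambda(\mathrm dv),\qquad u_s(v):=u(v/s)\frac{\ell(|v|\wedge s)}{\ell(s)} .
\]
Then $u_s(v)\le CH(|v|\wedge s)/H(s)$, with a matching lower bound for $|v|\ge1$. A leap $J$ from $v$ has $|J|>|v|$ and $|v+J|<2|J|$. So, for non-decreasing $f\ge0$,
\begin{equation}\label{eq:leaps}
\int f(|v|)\Lambda_w(\mathrm dv)\le\sum_{i\in\{\rb,\circ\}}\E\bigl[G(w,\X_i\cap B_{\xi_i})f(2\xi_i)\bigr]\le C\sum_{i\in\{\rb,\circ\}}\E\bigl[\xi_i^{d_i}f(2\xi_i)\bigr].
\end{equation}
In particular, $\Lambda$ is finite and $\sup_w\int u_s\ud\Lambda_w\to0$.

\emph{Step 1: the order of $a$.} Let $e(w):=\E_w[U(\hZ_1);\text{no leap}]-U(w)$. A block from $w$ without a leap ends in $B_{3|w|}$, and a block with a leap is irregular. So Proposition~\ref{prop:block}(b,c) gives $|e|\le C\eta(2^j)H(2^j)$ on $A_j$. Apply Lemma~\ref{lem:annuli}(ii) to the chain killed at leaps. It shows that $\P_w(\nu_s<\infty)\ge c/H(s)$ for all $s$ and all large $|w|$. Since $z$ is free,
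\begin{equation}\label{eq:lower}
a(s)\ge c/H(s).
\end{equation}

Return to the chain killed only on $K$. For large $t$, let $\Lambda^t\le\Lambda$ count the leaps in the first $\nu_t\wedge\htau$ blocks, and let
\[
V_t:=\E_z\bigl[U(\hZ_{\nu_t});\ \nu_t<\infty,\text{ no leap in block }\nu_t\bigr].
\]
Summing the increments of $U$ gives
\begin{equation}\label{eq:identity}
V_t=U(z)+\E_z\sum_{k<\nu_t\wedge\htau}e(\hZ_k)+\int_{B_t}U\ud\Lambda^t .
\end{equation}
Also $H(t)a(t)\le CV_t+H(t)\Lambda(B_t^{\mathrm c})$. By \eqref{eq:green3}, it follows that
\[
H(t)a(t)\le CM(t)+C\sum_{2^j\le t}\eta(2^j)H(2^j)a(2^j).
\]
The function $M$ is non-decreasing, and the tail of $\sum_j\eta(2^j)$ is small. Taking the supremum over $t\le s$ and absorbing that tail, we obtain
\begin{equation}\label{eq:upper}
H(s)a(s)\le CM(s),\qquad\E_z\sum_{k<\nu_s\wedge\htau}|e(\hZ_k)|\le C\sum_{2^j\le s}\eta(2^j)M(2^j).
\end{equation}

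\emph{Step 2: the asymptotics.} Let $\kappa$ be the constant in Lemma~\ref{lem:u}. The ratio $H(s)u_s(v)/(\kappa U(v))$ tends to one when $|v|\to\infty$ and $|v|/s\to0$. Also, $u_s(v)\sim u(v/s)$ uniformly on $|v|\ge\delta s$. In Lemma~\ref{lem:reduction}, separate the cases where block $\nu_{\delta s}$ does or does not contain a leap. This gives
\begin{equation}\label{eq:split}
H(s)Q(s)=(1+o_\delta(1))\Bigl(\kappa V_{\delta s}+H(s)\int_{|v|>\delta s}u_s\ud\Lambda^{\delta s}\Bigr).
\end{equation}

Suppose that $M(\infty)<\infty$. By \eqref{eq:identity} and \eqref{eq:upper}, $V_t$ converges to a finite limit $V_\infty$. Moreover $H(s)\Lambda(B_{\delta s}^{\mathrm c})\to0$. So $H(s)Q(s)\to\kappa V_\infty$, which is positive by \eqref{eq:lower}. This proves (ii).

Suppose that $M(\infty)=\infty$. By dominated convergence, the last sum in \eqref{eq:upper} is $o(M(s))$. Bounded sets contribute $O(1)$ to the integral in \eqref{eq:identity}, and likewise to the integral of $H(s)u_s$. Hence \eqref{eq:split} becomes
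\[
H(s)Q(s)=(1+o_\delta(1))H(s)\int u_s\ud\Lambda^{\delta s}+o(M(s)).
\]
By the strong Markov property and \eqref{eq:upper},
\[
\int u_s\ud(\Lambda-\Lambda^{\delta s})\le a(\delta s)\sup_w\int u_s\ud\Lambda_w=o(M(s)/H(s)).
\]
Since $H(s)\int u_s\ud\Lambda\asymp M(s)$, this proves (iii).

\emph{Step 3: the moment condition.} Suppose that $M(\infty)=\infty$, and let $\Gamma_i(t):=G(z,\X_i\cap B_t)$. As $M$ is non-decreasing and $M/H$ is non-increasing, $M(r)H(t\wedge s)\le M(s)H(t)$ for $r\le t$. By \eqref{eq:green3} and \eqref{eq:upper}, for $t\ge1$,
\[
\Gamma_i(t)H(t\wedge s)\le CM(s)H(t)\sum_{2^j\le t}\frac{2^{jd_i}}{H(2^j)}\le CM(s)H_{d_i}(t).
\]
Dominated convergence now shows that
\begin{equation}\label{eq:negligible}
\E H_{d_i}(\xi_i)<\infty\quad\text{implies}\quad\E[\Gamma_i(\xi_i)H(\xi_i\wedge s)]=o(M(s)).
\end{equation}
If this held for both $i$, then \eqref{eq:leaps} would give $M(s)\le1+o(M(s))$, a contradiction. This proves the first claim in (iv). For the others, note that $H_d(t)\asymp t^d$ if $\chi<d$, and $H_d\asymp H$ if $\chi>d$. If $\chi=d$, then $H_d$ is regularly varying of index $d$, and under (L) it is of order $t^d\log t$.
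\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{The lattice model: one or two big jumps}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Under (L), $\ell$ tends to a positive constant. For $i\in\cI$ write $\Gamma_i(t):=G(z,\X_i\cap B_t)$, which increases to $N_i:=N_i(z)$. Put $\phi_s(t):=1\wedge(t/s)^\chi$. Every coordinate of every jump is at least $-R$, so $u(J_i/s)\asymp\phi_s(|J_i|)$ when $|J_i|\ge4R$.

\emph{Part (ii).} We first check that each $N_i$ is positive. By (D), the support of $p_\circ$ positively spans $\R^2$. So for some integer $k\ge1$, each of $\pm ke_1,\pm ke_2$ is a finite sum of possible interior jumps. The kernels $q_1,q_2$ are irreducible in~\cite{cmw}, and we take this as part of the lattice model. Since coordinates decrease by at most $R$ per step, a walk started far from the origin can leave the neighbourhood of the axes, travel to within a fixed distance of either axis, and then reach any given half-line, all without approaching $K$. As $z$ is free, $N_i>0$.

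It follows that $\int|v|^\chi\Lambda_z(\mathrm dv)=\infty$ if $\cI_*\ne\emptyset$. Now (ii) follows from Theorem~\ref{thm:main}(ii)--(iv).

\emph{Part (iii).} Suppose that $\cI_*\ne\emptyset$, so that $\chi>1$. We have $Q(s)\asymp a(s)\asymp s^{-\chi}M(s)$, where $a$ is non-increasing and $M$ increases to infinity. Hence
\begin{equation}\label{eq:dominate}
a(t)\phi_s(t)\le Ca(s)\ \text{ for }s,t\ge1,\qquad\phi_s(t)=o(a(s))\ \text{ for fixed }t .
\end{equation}
In particular, bounded jumps are negligible in what follows. Theorem~\ref{thm:main}(iii) gives
\[
Q(s)\sim\sum_{i\in\cI}\int_{\X_i}G(z,\mathrm dw)\,\E\bigl[u((w+J_i)/s);\,|w+J_i|>2|w|\bigr].
\]
Compare the expectation with $\E[u(J_i/s);|J_i|\ge|w|]$. On $\{|J_i|>\lambda|w|\}$, the ratio of the integrands tends uniformly to one as $\lambda\to\infty$, by \eqref{eq:logcont}. By \eqref{eq:green3} and \eqref{eq:eta}, the range $|w|\le|J_i|\le\lambda|w|$ contributes to either version at most
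\[
C_\lambda\sum_j\eta(2^j)a(2^j)\phi_s(2^j),
\]
which is $o(a(s))$ by \eqref{eq:dominate} and dominated convergence. Therefore
\begin{equation}\label{eq:Gamma}
Q(s)\sim\sum_{i\in\cI}\E\bigl[\Gamma_i(|J_i|)\,u(J_i/s)\bigr].
\end{equation}

Whenever $N_i<\infty$, we may replace $\Gamma_i(|J_i|)$ by $N_i$, and drop the term if $i\notin\cI_*$. This applies to all $i\ne\circ$, by \eqref{eq:green2} with $\alpha=1$ and Proposition~\ref{prop:block}(a). If $\chi\le2$, the term $i=\circ$ is negligible by \eqref{eq:negligible} and (L). So \eqref{eq:one} holds if $\chi\le2$ or $N_\circ<\infty$.

Now suppose that $\chi>2$ and $N_\circ=\infty$. The variables $\#\{n<\tau:|Z_n|\le t\}$ and $\tau\wedge t^2$ agree unless $\tau$ exceeds the stopping time $\lfloor t^2\rfloor\wedge\inf\{n:|Z_n|>t\}$. That event has probability $O(a(t))$. Given it, both variables have mean $O(t^2)$, by \eqref{eq:green2}. So
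\[
\Gamma_\circ(t)=\int_0^{t^2}Q(\sqrt y)\ud y+O(1+t^2a(t)).
\]
The integral diverges, so we may substitute \eqref{eq:Gamma} at the cost of a factor $1+o(1)$. By scaling, $m(v)=\int_0^\infty u(v/\sqrt y)\ud y$. Since $\chi>2$, for $t\ge4R$ and any possible jump $v$,
\[
\int_0^{t^2}u(v/\sqrt y)\ud y=m(v)\1_{\{|v|\le t\}}+O(t^2u(v/t)).
\]
It follows that
\[
\Gamma_\circ(t)=(1+o(1))\Bigl(\sum_{i\ne\circ}N_i\,\E[m(J_i);|J_i|\le t]+\E[\Gamma_\circ(|J_\circ|)m(J_\circ);|J_\circ|\le t]\Bigr)+O(1+t^2a(t)).
\]
As $\E|J_\circ|^2<\infty$ and $\Gamma_\circ(t)\to\infty$, the last expectation is $o(\Gamma_\circ(t))$. It can be dropped, together with the $O(1)$. Insert the result into the term $i=\circ$ of \eqref{eq:Gamma}. The error $\E[|J_\circ|^2a(|J_\circ|)\phi_s(|J_\circ|)]$ is $o(a(s))$ by \eqref{eq:dominate}. This gives \eqref{eq:two}.

It remains to show, for $\chi>2$, that $N_\circ<\infty$ if and only if $\E\xb^2<\infty$. Note that $N_\circ<\infty$ if and only if $\E_z\tau<\infty$. By \eqref{eq:Gamma}, $Q(s)\ge c\P(\xb>s)$, so $N_\circ<\infty$ implies $\E\xb^2<\infty$. If $N_\circ=\infty$ and $\E\xb^2<\infty$, then \eqref{eq:two} gives $Q(s)\le C\E\phi_s(\xb)+C\E\phi_s(\xo)$. This makes $\E_z\tau$ finite, a contradiction.

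\emph{Part (i).} Put $s=\sqrt n$. By independence and $\E\xo^2<\infty$, the right side of \eqref{eq:order} has the order of
\[
\E\phi_s(\xb)+\E[\xb^2\phi_s(\xo);\,\xb\le\xo].
\]
If $\chi\le2$, then $\xb^2\phi_s(\xo)\le\xo^2\phi_s(\xb)$ on $\{\xb\le\xo\}$, so the sum has the order of $\E\phi_s(\xb)$. If $\E\xb^2<\infty$, it has the order of $\E\phi_s(\xb)+\E\phi_s(\xo)$. In these cases \eqref{eq:order} follows from (ii) or \eqref{eq:one}. In the remaining case it follows from \eqref{eq:two}, because $\sum_{i\ne\circ}\E[m(J_i);|J_i|\le t]\asymp\E[\xb^2;\xb\le R+t]$ for large $t$.

Finally, for $t\ge1$ the integral $\int_1^\infty s^{2p-1}\phi_s(t)\ud s$ has order $t^{2p}$ if $2p<\chi$, and is infinite otherwise. The same comparisons show that $\E[(\xb\wedge\xo)^2(\xb\vee\xo)^{2p}]$ is finite exactly when $\E\xb^{2p}+\E\xo^{2p}$ is. This gives the criterion for moments.
\end{proof}

\subsection{Lindley processes and the role of the hypotheses}

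\begin{proof}[Proof of Theorem~\ref{thm:lindley}]
Write $\zeta=(\zeta',\zeta'')$. Take $R=1$ and $\xo=\xb=1+|\zeta|$. Let $p_\circ$ be the law of $\zeta$, let $p_1(y;\cdot)$ be the law of $(\zeta',(y+\zeta'')^+-y)$, and define $p_2$ symmetrically. Increments have length at most $|\zeta|$, and a coordinate is altered only if it would become negative. So (M), (H) and (D) hold. From $[0,L]$, a fixed number of downward steps brings a coordinate to $0$, and a fixed number of upward steps then takes it beyond $L$. This gives (I).

The tangential component of $\mu_k^s(t)$ vanishes for $t\ge1$. For $t<1$ it is at most $\E[|\zeta|;|\zeta|>s]=O(1/s)$ in absolute value. For the triple $(\Sigma,e_2,e_1)$ one has $\varphi_1=\varphi_2=\varphi_0-\pi/2$. Hence
\[
\chi(s)=2-\frac\pi{\arccos(-\rho(s))}+O(1/s),
\]
and $\chi<1$. The error $O(1/s)$ changes $H$ by a factor that tends to a positive constant. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:parameters}(iii).
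\end{proof}

The same proof applies to the mirror-reflected walk of~\cite{cmw}, in which absolute values replace positive parts, whenever its coordinate chains satisfy (I).

\begin{example}[Logarithmic corrections]\label{ex:log}
Fix $\beta>0$. Let $\P(\zeta=(k,k))=\frac{\pi\beta}6k^{-3}(\log k)^{-2}$ for $k\ge k_0$, and put the remaining mass on $\{-1,0,1\}^2$. If $k_0$ is large, a small perturbation of the uniform law on these nine points gives $\E\zeta=0$ and $\Sigma=\frac23I$. Then
\[
\rho(s)=-\frac{\pi\beta}{4\log s}+O(\log^{-2}s),\qquad\chi(s)=-\frac\beta{\log s}+O(\log^{-2}s),
\]
so $g(s)\sim c(\log s)^{-\beta}$. By Theorem~\ref{thm:lindley}, $\P_z(\tau>n)$ is asymptotic to a multiple of $(\log n)^{\beta-1}$ if $\beta<1$, and of $1/\log\log n$ if $\beta=1$. If $\beta>1$, the Lindley process is transient. If instead the mass on the nine points is chosen so that $\rho>0$, then $n^{\chi/2}\P_z(\tau>n)$ grows like a positive power of $\log n$. So (L) cannot be omitted from Theorem~\ref{thm:lattice}.
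\end{example}

\begin{example}[The hypothesis at $\chi=0$]\label{ex:falls}
Take the transient process of Example~\ref{ex:log}. From each $z$ with $|z|\ge3$, let it jump to the origin with probability $|z|^{-2}(\log|z|)^{-3/2}$, and otherwise move as before. Then (M), (H), (I) and (D) hold with the same $p_\circ,p_1,p_2$, and with $\P(\xo>t)=\P(\xb>t)\asymp t^{-2}(\log t)^{-3/2}$. The function $H$ is unchanged, and so is bounded.

Consider the drift of $\log(1\vee|\hZ_k|)$ at a state of large norm $r$. We have $f_r(w)=\log(c|w|/r)+O(1/\log r)$ for $|w|\asymp r$, and $\eta(r)=O(1/\log r)$. By Proposition~\ref{prop:block}(b,c), blocks that do not end at the origin contribute at most $C/\log r$. By \eqref{eq:nondeg}, $\E_z\sigma\ge cr^2$, so a block ends at the origin with probability at least $c(\log r)^{-3/2}$. These blocks contribute at most $-c(\log r)^{-1/2}$.

The drift is therefore negative outside a large ball. With this ball as target, $a(s)\le\log|z|/\log s\to0$. So $\tau<\infty$ a.s., although $H(\infty)<\infty$.
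\end{example}

\appendix

\section{Reflected Brownian motion}\label{sec:rbm}

Let $\beta$ be planar Brownian motion with covariance $\Sigma$. For $x\ne0$ on or below the diagonal, put
\begin{equation}\label{eq:skorokhod}
W_t:=x+\beta_t+\frac{\bmu_1}{e_2^\top\bmu_1}\,\sup_{t'\le t}\bigl(-e_2^\top(x+\beta_{t'})\bigr)^+
\end{equation}
until the exit time $\sigma$ from $\cD(x)$. Above the diagonal, use the symmetric formula. Iterating gives exit times $\sigma_k$, and defines $W$ up to $T_0:=\lim_k\sigma_k$. It is the pathwise unique reflected motion away from the origin, so it is strong Markov and has Brownian scaling. After applying $T_\Sigma$ it is the stopped process of~\cite{vw}. In \eqref{eq:skorokhod} the component orthogonal to $\bmu_1$ is a Brownian motion, so $\E_x\sigma\le C|x|^2$.

\begin{lemma}\label{lem:exit}
The exit time and position are a.s.\ continuous at the path \eqref{eq:skorokhod}, under locally uniform perturbations of the path and perturbations of the centre $x$. In particular, the law of $(\sigma,W_\sigma)$ is weakly continuous in $x$. The support of $W_\sigma$ contains $3x/4$ and $5x/4$.
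\end{lemma}
\begin{proof}
It suffices for continuity that the path leaves the closed disc immediately after time $\sigma$. If the disc is tangent to the axis, the point of tangency is a.s.\ not the exit point, since planar Brownian motion does not hit points. At any other exit point, the part of the half-plane outside the disc locally contains an open cone with that vertex. The path enters this cone immediately, by scaling and Blumenthal's zero--one law. For the last claim, $W$ enters the open quadrant immediately. There it is a Brownian motion, and can follow any tube to the circle.
\end{proof}

Now let $\chi>0$. By Lemma~\ref{lem:harmonic} and It\^o's formula, $\omega(W)^\chi$ is a local martingale. For $0<\alpha<\chi$, the strict form of Jensen's inequality, Lemma~\ref{lem:exit} and scaling give
\begin{equation}\label{eq:contract}
\E_x\,\omega(W_\sigma)^\alpha\le(1-c)\,\omega(x)^\alpha .
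\end{equation}
Hence $W_t\to0$ as $t\uparrow T_0$. Let $\upsilon_s:=\inf\{t:\omega(W_t)=s\}$. Applying \eqref{eq:contract} to $\omega^\alpha\wedge t$, as in Lemma~\ref{lem:positive}, bounds the expected number of $W_{\sigma_k}$ in each dyadic annulus. With optional stopping, this gives
\begin{equation}\label{eq:ruin}
\E_x[T_0\wedge\upsilon_s]\le Cs^2,\qquad\P_x(\upsilon_s<T_0)=(\omega(x)/s)^\chi,\qquad\text{for }\omega(x)\le s .
\end{equation}
So $T_0<\infty$ a.s., and $T_0\to0$ in probability as $x\to0$.

\begin{lemma}\label{lem:u}
Let $\chi>0$. The law of $T_0$ has no atoms. The function $u$ is positive and continuous on $\R_+^2\setminus\{0\}$, and tends to one at infinity. There is $\kappa\in(0,\infty)$ with $u(x)\sim\kappa\,\omega(x)^\chi$ as $x\to0$. Consequently,
\begin{equation}\label{eq:logcont}
u(x')/u(x)\to1\quad\text{uniformly as }|x'-x|/|x|\to0 .
\end{equation}
\end{lemma}
\begin{proof}
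By scaling, each ray contains only countably many $w$ with $\P_w(T_0=t/2)>0$, so such $w$ form a Lebesgue null set. On $\{T_0>t/2\}$, the point $W_{t/2}$ is a.s.\ in the open quadrant, where $W$ moves as a Brownian motion, so its law is absolutely continuous. The Markov property gives $\P_x(T_0=t)=0$.

The law of $(\sigma_k,W_{\sigma_k})$ is weakly continuous in $x$. By \eqref{eq:contract} and \eqref{eq:ruin}, $T_0-\sigma_k\to0$ in probability, locally uniformly in $x$. So $u$ is continuous. It is positive because $W$ can remain in a small interior disc. It tends to one at infinity because $T_0\ge\sigma$, by scaling and Lemma~\ref{lem:exit}.

By \eqref{eq:ruin} and the Markov property,
\begin{equation}\label{eq:linger}
\P_x(T_0\wedge\upsilon_s>2t)\le Cs^2t^{-1}\P_x(T_0>t),\qquad\omega(x)\le s .
\end{equation}
With $s=\delta\sqrt t$, this gives $\P_x(T_0>2t)\le(\omega(x)/(\delta\sqrt t))^\chi+C\delta^2\P_x(T_0>t)$. Iterating with a small fixed $\delta$ shows that $u\le C\omega^\chi$.

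On the curve $\{\omega=1\}$, consider the kernel $\Pi(x,\cdot):=\P_x(W_{\upsilon_2}/2\in\cdot\mid\upsilon_2<T_0)$. From any point of the curve, with probability at least $c$ the process reaches a fixed small interior disc before $\upsilon_2\wedge T_0$. By Harnack's inequality, the exit laws from points of this disc dominate a common non-zero measure. So $\Pi$ satisfies Doeblin's condition; let $\varpi$ be its invariant law.

The probability in \eqref{eq:ruin} depends only on $\omega(x)$. Hence, given $\upsilon_s<T_0$, the rescaled hitting points of the successive curves $\{\omega=2^{-j}s\}$ form a Markov chain with kernel $\Pi$. So the conditional law of $W_{\upsilon_s}/s$ tends to $\varpi$ as $x\to0$.

Put $\kappa_s:=s^{-\chi}\int u(sw)\varpi(\mathrm dw)>0$. Let $\kappa_-$ and $\kappa_+$ be the lower and upper limits of $u/\omega^\chi$ at the origin; both are finite. The strong Markov property at $\upsilon_s$, together with \eqref{eq:linger}, gives for all $s>0$ and $\eps\in(0,1)$
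\[
\kappa_-\ge\kappa_s,\qquad\kappa_+\le(1-\eps)^{-\chi/2}\kappa_{s/\sqrt{1-\eps}}+C_\eps s^2\le(1-\eps)^{-\chi/2}\kappa_-+C_\eps s^2 .
\]
Letting $s\to0$ and then $\eps\to0$ gives $\kappa_+=\kappa_->0$. Finally, \eqref{eq:logcont} follows from the behaviour of $u$ at zero and infinity, and from uniform continuity in between.
\end{proof}

\end{document}
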